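\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[totalwidth=470pt,totalheight=670pt]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\len}{\operatorname{len}}
\newcommand{\Route}{\mathcal{R}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Sil}{\mathcal{S}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Poisson line SIRSN at and below the metric threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Speed-marked Poisson lines in the plane, with speed exponent $\gamma>2$, generate a
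random metric whose geodesics form a Scale-Invariant Random Spatial Network
(``SIRSN''). When $\gamma\leq2$ the travel time between two specified points is
infinite, and the model has been regarded as failing to be a SIRSN. We show that the
network survives the loss of the metric. For every $\gamma>1$, two specified points
are almost surely joined by a unique route all of whose interior portions are as fast
as possible. These routes have finite length, never halt \emph{en route}, and agree
exactly with their finite-line approximations away from the endpoints. Their
long-range network has finite mean length per unit area. Moreover there is
$\gamma_*<2$ such that the mean route length is finite for all $\gamma>\gamma_*$.
Hence the borderline case $\gamma=2$, and an interval of cases below it, are SIRSN.
\end{abstract}

\bigskip\noindent
Keywords and phrases:\\
\textsc{circuit, coalescence, finite-line approximation, long-range network,
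$\Pi$-geodesic, Poisson line process, route length, SIRSN, SIRSN candidate,
Slivnyak--Mecke theorem.}

\section{Introduction}\label{sec:intro}

\citet{AG13} and \citet{A14} proposed Scale-Invariant Random Spatial Networks (SIRSN)
as a mathematical idealization of the routes supplied by online maps. The
best-understood example uses a Poisson process of lines carrying speed limits, and
joins two points by the fastest path between them. The speeds follow a power law with
exponent $\gamma>1$. The existing theory of planar routes assumes $\gamma>2$, which is
exactly the condition for travel time to be a metric on the plane. \citet{K19} calls
the model with $\gamma=2$ a ``SIRSN candidate'' and describes it as a non-SIRSN case.
He sets $\gamma<2$ aside, because paths can then reach infinity in finite time.

This paper shows that $\gamma=2$ is a threshold for travel times but not for routes.
We begin with the axioms, writing $B(z,r)$ for the closed disc of centre $z$ and
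radius $r$.

\begin{defn}\label{def:SIRSN}
A planar SIRSN assigns to each pair of distinct points $x,y$ an almost surely unique
random arc $\Route(x,y)=\Route(y,x)$ joining them, subject to three axioms.
\begin{enumerate}
\item[1.1] \emph{Invariance.} For each similarity $S$, the routes between
$Sx_1,\ldots,Sx_n$ have the same joint law as the images under $S$ of the routes
between $x_1,\ldots,x_n$.
\item[1.2] \emph{Finite mean length.} $\Expect{\len\Route(x,y)}<\infty$.
\item[1.3] \emph{Long-range network.} Let $\Xi$ be the union of an infinite sequence
of unit-intensity Poisson point processes, independent of each other and of the
routes. Then $\bigcup_{x,y\in\Xi}\Route(x,y)\setminus(B(x,1)\cup B(y,1))$ has finite
mean length per unit area.
\end{enumerate}
\end{defn}

\begin{remark}
\citet{A14} also asks that routes consist of line segments accumulating only at the
ends, and that they be \emph{compatible}: two routes which meet at two points coincide
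in between. We verify these requirements too.
\end{remark}

Let $\mu=\frac12\dd r\dd\theta$ be the invariant measure on lines, so that the lines
hitting a disc of radius $r$ have measure $\pi r$. Let $\Pi$ be the Poisson process of
lines $L$ with speeds $v>0$ whose intensity is $(\gamma-1)v^{-\gamma}\dd v\,\mu(\mathrm{d}L)$.
It is convenient to mark each line instead by its \emph{rank} $t=v^{-(\gamma-1)}$. The
intensity becomes $\nu=\mu(\mathrm{d}L)\dd t$, whatever the value of $\gamma$, and the
parameter enters only through the \emph{slowness}
\[
c(L)\quad=\quad 1/v\quad=\quad t^{\,b}\,,\qquad\text{where } b=\frac1{\gamma-1}\,.
\]
Thus $\gamma\leq2$ corresponds to $b\geq1$. Write $\Pi^u$ for the lines of rank at most
$u$, and $\Sil$ for the union of all the lines. Let $c(w)$ be the least slowness of a
line through the point $w$, with $c(w)=\infty$ off $\Sil$. The \emph{time} of a
rectifiable curve $g$ is $\tau(g)=\int_g c\dd s$, and $T(z,z')$ is the infimum of the
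times of curves from $z$ to $z'$. A \emph{$\Pi$-geodesic} is a curve of finite time
which joins two distinct points and attains this infimum. It is necessarily a simple
arc. (See \citealp{K17} and \citealp{B22} for the equivalent formulation by Lipschitz
paths obeying the speed limits.)

\begin{remark}
If $\gamma\leq2$ then $T(x,y)=\infty$ almost surely for specified $x\neq y$. Indeed, by
the ergodicity of dilation (Section~\ref{sec:circuits}), there are infinitely many
$r=2^{-k}\leq1$ such that no line of $\Pi^{1/r}$ hits $B(x,r)$. Crossing any one of the
corresponding annuli $r/2<|w-x|<r$ takes time at least $r^{1-b}/2\geq1/2$.
\end{remark}

The total time therefore cannot be minimized, but one can still ask that no interior
portion of the journey be improvable.

\begin{defn}\label{def:route}
A \emph{route} from $x$ to $y\neq x$ is a simple arc from $x$ to $y$ each of whose
\emph{interior arcs} (non-trivial compact sub-arcs containing neither end) is a
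$\Pi$-geodesic.
\end{defn}

Every $\Pi$-geodesic is a route. For $\gamma>2$ the function $T$ is finite and
continuous, so the two notions agree. Let $D$ be the supremum of the lengths of all
routes with both ends in $B(0,1)$. Our main results are as follows.

\begin{thm}\label{thm:routes}
Let $\gamma>1$.
\begin{enumerate}
\item[(a)] Almost surely every pair of distinct points is joined by a route, every
route has finite length, and every interior arc of every route consists of finitely
many segments of lines of $\Pi$.
\item[(b)] For specified $x\neq y$ the route $\Route(x,y)$ is almost surely unique.
These routes are compatible and satisfy Axioms 1.1 and 1.3.
\item[(c)] $\Expect{D^p}<\infty$ for some $p=p(\gamma)>0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:SIRSN}
For each $p\in(0,2)$ there is $\gamma_p\in(1,2)$ such that $\Expect{D^p}<\infty$
whenever $\gamma>\gamma_p$. In particular, with $\gamma_*=\gamma_1<2$, the routes form
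a SIRSN for every $\gamma>\gamma_*$, including $\gamma=2$.
\end{thm}

Definition~\ref{def:route} is not an arbitrary choice. Corollary~\ref{cor:approx} shows
that, away from its ends, $\Route(x,y)$ is exactly the fastest path in $\Pi^u$ for all
large $u$. It also shows that the SIRSN at $\gamma=2$ is the limit of the known SIRSN
as $\gamma\downarrow2$. One point is left undecided: we do not know whether Axiom 1.2
holds for $1<\gamma\leq\gamma_*$, and the value of $\gamma_*$ given by our proof is
very close to $2$.

For $\gamma>2$, \citet{K17} constructed the metric and proved that geodesics between
specified points are unique, coalesce and have finite mean length. \citet{Kahn16}
established the SIRSN axioms in every dimension $d$, for $\gamma>d$. The conjecture that
planar geodesics never halt \emph{en route}, which motivates the Rayleigh random flights
of \citet{K19}, was proved for $\gamma>2$ by \citet{BCK24}. Our proofs are
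self-contained and treat all $\gamma>1$ together, but the range of interest is
$\gamma\leq2$.

Two obstacles arise in this range. First, the earlier work rests on upper bounds for
the time-diameter of a disc, and that diameter is now infinite. Secondly, it controls
length by noting that a long geodesic needs a fast line. A line fast enough to matter at
distance $R$ passes through the unit disc with probability of order $1/R$. So when
$\gamma=2$ this reasoning cannot give a tail better than $1/R$, which is not integrable.
We replace discs by circuits of lines, and we show that a long route between nearby
points needs \emph{two} unusually fast lines at most intermediate scales.

Section~\ref{sec:circuits} introduces circuits, and uses them to show that minimizing
curves do not escape to infinity. Section~\ref{sec:halt} proves that $\Pi$-geodesics
never halt, and deduces that their interior arcs are unique.
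Section~\ref{sec:long-range} bounds the long-range network and constructs routes between
all pairs of points. Section~\ref{sec:unique} establishes uniqueness and the
approximation results. Section~\ref{sec:length} contains the two-line estimate and
completes the proofs of Theorems~\ref{thm:routes} and~\ref{thm:SIRSN}. Some open
questions are collected in Section~\ref{sec:conclusion}.

\section{Circuits and the existence of $\Pi$-geodesics}\label{sec:circuits}

We first record some standard facts. Almost surely the ranks are distinct, no two lines
are parallel, and only finitely many lines of $\Pi^u$ hit any bounded set. The
\emph{junctions} (intersection points) are dense on every line, and a specified point
does not lie on $\Sil$. The probability space is taken to be complete, so that extrema
over curves are measurable. The letter $C$ denotes constants which may change from line
to line.

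A similarity which multiplies lengths by $a$, combined with $t\mapsto t/a$, preserves
the law of $\Pi$ and multiplies all times by $a^{1-b}$. Dilation by $2$ about a
specified point is mixing, and so is a unit translation. Indeed, in each case any event
can be approximated by one depending on a set of ranked lines which is disjoint from its
images under all high powers of the map. (Compare the ergodic theorem for $\Pi$ in
\citealp{K19}.) We also use the Slivnyak--Mecke theorem \citep[Theorem 4.4]{LP17}: for
measurable $f\geq0$, summing over distinct lines,
\[
\mathbb{E}\Big[\sum_{L_1,\ldots,L_n\in\Pi}f(L_1,\ldots,L_n;\Pi)\Big]
\quad=\quad
\int\Expect{f(L_1,\ldots,L_n;\Pi\cup\{L_1,\ldots,L_n\})}\dd\nu^n\,.
\]

\begin{defn}\label{def:circuit}
Describe a line by its distance $s>0$ from $z$ and the direction $\phi$ of its normal
pointing away from $z$, so that $\mu=\frac12\dd s\dd\phi$. Consider the four
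\emph{classes} of lines with $r<s\leq2r$ and $|\phi-i\pi/2|<\pi/12$, for $i=0,1,2,3$.
The \emph{circuit} $\Gamma(z,r)$ is the boundary of the convex polygon around $z$ cut
out by the fastest line of each class. Let $U(z,r)$ be $r$ times the largest of the
ranks of these four lines.
\end{defn}

Every direction is at an angle less than $\pi/3$ from one of the four normals. So the
circuit surrounds $B(z,r)$, lies in $B(z,4r)$, and has length at most $8\pi r$.
Consequently
\begin{equation}\label{eq:circuit}
T(p,p')\quad\leq\quad 13\,r^{1-b}\,U(z,r)^b\qquad\text{for all }p,p'\in\Gamma(z,r)\,.
\end{equation}
The variable $U(z,r)$ is the maximum of four independent exponential variables of rate
$\pi/12$. The variables $U_k=U(0,2^k)$ depend on disjoint sets of lines, and so are
independent.

Lower bounds on time come from the scarcity of fast lines. For $\delta\in(0,1)$, let
$N_j$ be the number of lines of rank at most $\delta2^{-j}$ which hit $B(0,2^{j+5})$.

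\begin{lem}\label{lem:count}
For $1<\theta<2$ we have $\Expect{\theta^{N_1+\cdots+N_n}}\leq\exp(C_\theta\delta n)$,
where $C_\theta=64\pi\theta/(2-\theta)$.
\end{lem}

\begin{proof}
The indices $j\leq n$ for which a given line $L$ contributes to $N_j$ form an interval.
Let $n(L)$ be their number. If $n(L)\geq i$ then, for some $j\in\{1,\ldots,n\}$, the
line hits $B(0,2^{j+5})$ and has rank at most $\delta2^{-(j+i-1)}$. Such lines have
$\nu$-measure at most $64\pi\delta n2^{-i}$. The logarithm of the expectation is
$\int(\theta^{n(L)}-1)\dd\nu$, which is therefore at most
$64\pi\delta n\sum_{i\geq1}(\theta/2)^i$.
\end{proof}

Call the scale $r=2^j$ \emph{blocking} if $N_j=0$ and each class defining $\Gamma(0,r)$
contains a line with rank in $(\delta/r,\,2^{1/b}\delta/r]$. Suppose that this holds, and
consider a curve with both ends in $B(0,r)$ which leaves $B(0,32r)$. Between its first
and last visits to $\Gamma(0,r)$ it takes time at least $56r(\delta/r)^b$. The shorter
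way round the circuit takes at most $26r(\delta/r)^b$. So if the curve has finite time
then it can be replaced by a strictly faster curve lying in $B(0,4r)$.

\begin{lem}\label{lem:block}
If $\delta$ is small enough then the probability that none of
$2^5,2^{10},\ldots,2^{5n}$ is blocking decays geometrically in $n$. Almost surely there
are arbitrarily large blocking scales.
\end{lem}

\begin{proof}
Consider only indices which are multiples of $5$. Take $\theta=3/2$ and choose $\delta$
with $\exp(5C_\theta\delta)<\theta^{1/2}$. By Lemma~\ref{lem:count}, the probability
that $N_j\geq1$ for at least half of the $n$ indices is at most
$\exp(5C_\theta\delta n)\,\theta^{-n/2}$.

The second requirement for $2^j$ to be blocking concerns lines of rank greater than
$\delta2^{-j}$, whose distance from $0$ lies in $(2^j,2^{j+1}]$. These lines are too slow
to contribute to $N_{j'}$ for $j'\geq j$, and too distant to contribute for $j'\leq j-5$.
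The second requirements are therefore independent of each other and of all the $N_{j'}$,
and they have a common probability $q>0$. The probability of no blocking scale is thus
at most $\exp(5C_\theta\delta n)\,\theta^{-n/2}+(1-q)^{n/2}$. By scaling, the same bound
holds for any $n$ consecutive multiples of $5$, which gives the last assertion.
\end{proof}

\begin{cor}\label{cor:exist}
Almost surely any two distinct points of $\Sil$ are joined by a $\Pi$-geodesic. Likewise
any two distinct points on $\Pi^u$ are joined by a fastest path among those lying on
$\Pi^u$.
\end{cor}

\begin{proof}
The infimum is finite because any two lines meet. A large blocking scale, whose circuit
lies on $\Pi^u$ in the second case, confines a minimizing sequence to a fixed disc. On
that disc $c$ is bounded away from zero, so the lengths of the curves are bounded. Since
$c$ is lower semicontinuous, the Arzel\`a--Ascoli theorem supplies a minimizer.
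\end{proof}

\section{$\Pi$-geodesics never halt}\label{sec:halt}

The idea is to replace all the lines of rank above $u$ by permission to travel off-road
at slowness $u^b$, as in the approximations of \citet{K17}, and then to show that this
permission is of no use. As in \citet{BCK24}, the argument combines an elementary
deterministic lemma with a property of typical points on lines. We claim no novelty for
this scheme. What matters here is that it can be carried out without a metric on the
plane.

\begin{lem}\label{lem:slide}
Let $A$ be a finite set of lines with slownesses in $(0,\kappa]$. Let $c_A(w)$ be the
least slowness of a line of $A$ through $w$, or $\kappa$ if there is none. Let $g$ be a
rectifiable curve joining distinct points $z,z'$ on lines of $A$. Then there are points
$p,q$ on lines of $A$, and a polygonal path $h$ from $p$ to $q$ along lines of $A$
(possibly a single point), such that
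\[
\kappa|z-p|+\int_h c_A\dd s+\kappa|q-z'|\quad\leq\quad\int_g c_A\dd s\,.
\]
\end{lem}

\begin{proof}
A \emph{mixed path} is a polygonal path in which each segment is either assigned to a
line of $A$ containing it, and charged at the slowness of that line, or declared
\emph{off-road} and charged at slowness $\kappa$.

Any rectifiable curve $g$ can be replaced by a mixed path with the same ends, at most
$n=2^{|A|+1}-1$ segments, and cost at most $\int_gc_A\dd s$. This follows by induction
on $|A|$. If $A$ is empty, use one off-road segment. Otherwise let $L$ be the fastest
line of $A$. If $g$ meets $L$, straighten $g$ between its first and last visits to $L$.
The remaining parts meet $L$ at most at an endpoint, so the inductive hypothesis applies
to them with $A\setminus\{L\}$.

By compactness there is a cheapest mixed path from $z$ to $z'$ with at most $n$
segments. Choose one with as few segments as possible. It has no segment of zero length,
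and no two consecutive off-road segments. Suppose that it has an off-road segment
$[a,a']$ which is neither first nor last. This is preceded by a segment $[e,a]$ on a
line $L$ and followed by a segment $[a',e']$ on a line $L'$. It is parallel to neither
line, since otherwise it could be merged with a neighbouring segment at no extra cost.

Translate the line through $a$ and $a'$ by a signed distance $s$, and let $a(s)$ and
$a'(s)$ be its intersections with $L$ and $L'$. The lengths of $[e,a(s)]$,
$[a(s),a'(s)]$ and $[a'(s),e']$ are affine in $s$ on the maximal open interval around
$0$ in which none of them vanishes. The total cost is affine on this interval and least
at $s=0$, so it is constant. The interval has a finite endpoint, because $a(s)=e$ for
some $s$. At that endpoint we obtain a cheapest path with fewer segments, which is a
contradiction. So only the first and last segments can be off-road, and the lemma
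follows. (If the path is a single off-road segment, take $p=q=z'$.)
\end{proof}

It remains to dispose of the two end segments.

\begin{defn}
A point $z$ on $\Pi^u$ is \emph{$u$-accessible} if $T(z,p)\leq u^b|z-p|$ for every point
$p$ on $\Pi^u$.
\end{defn}

\begin{lem}\label{lem:confine}
Every $\Pi$-geodesic between two $u$-accessible points lies on $\Pi^u$.
\end{lem}

\begin{proof}
Let $g$ be such a geodesic, from $z$ to $z'$. Apply Lemma~\ref{lem:slide} with
$\kappa=u^b$ and with $A$ the set of lines of $\Pi^u$ meeting $g$. Along $g$ we have
$c_A=\min\{c,\kappa\}$. By accessibility,
\[
T(z,z')\;\leq\;T(z,p)+\tau(h)+T(q,z')\;\leq\;\int_g\min\{c,\kappa\}\dd s
\;\leq\;\int_gc\dd s\;=\;T(z,z')\,.
\]
So $c\leq\kappa$ almost everywhere along $g$. The set $\{c\leq\kappa\}$ is the union of
the lines of $\Pi^u$ and is closed, so it contains all of $g$.
\end{proof}

\begin{lem}\label{lem:access}
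Almost surely, given any two non-trivial segments of lines of $\Pi$, there is $u$ such
that both contain $u$-accessible points. These points can be chosen to remain
$u$-accessible when $b$ is replaced by any $b'\geq b/2$.
\end{lem}

\begin{proof}
Choose $\eta\in(0,1)$ with $\eta^{b/2}\leq1/12$. Call a line of $\Pi^1$ \emph{good} if it
has rank at most $\eta$ and makes an angle of at least $\pi/6$ with the horizontal axis.
Call the other lines of $\Pi^1$ \emph{ordinary}. For $K=2^{k_0}$ let $\mathcal{A}$ be
the event that
\begin{enumerate}
\item[(i)] no ordinary line hits $B(0,K)$;
\item[(ii)] every point $p$ with $|p|\geq K$ is surrounded by a polygon of good lines,
of diameter at most $|p|/2$.
\end{enumerate}
Cover each annulus $2^k\leq|p|\leq2^{k+1}$ by a bounded number of discs of radius
$2^k/20$. Around each disc form a circuit as in Definition~\ref{def:circuit}, with the
classes rotated through $\pi/4$. This circuit has diameter at most $2^k\cdot2/5$, and it
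consists of good lines except with probability at most $4\exp(-\pi\eta2^k/240)$. So (ii)
has positive probability if $k_0$ is large. Conditions (i) and (ii) concern disjoint
sets of lines, and hence $\Prob{\mathcal{A}}>0$.

Suppose that $\mathcal{A}$ holds, and add the horizontal axis to $\Pi$ with rank at most
$\eta$. We claim that $0$ is $1$-accessible for every exponent $b'\geq b/2$. A point $p$
on the axis or on a good line is reached from $0$ by at most two segments, each of length
at most $2|p|$ and slowness at most $1/12$. So $T(0,p)\leq|p|/3$. If $p$ is on an
ordinary line then $|p|\geq K$. Within distance $|p|/2$ of $p$, that line meets a good
line at a point $p'$. Hence $T(0,p)\leq|p|/2+|p'|/3\leq|p|$, which proves the claim.

Now fix a line $L$ of rank $t$ and a segment $I\subset L$. Apply the similarity which
takes $L$ to the horizontal axis and rank $u$ to rank $1$. It takes $u$-accessible
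points to $1$-accessible points, gives $L$ the rank $t/u$, and gives $I$ the length
$u\len I$. By the ergodicity of translation along the axis, the probability that
$\mathcal{A}$ holds about some point of the image of $I$ tends to $1$ as $u\to\infty$.
So the probability that $I$ contains no $u$-accessible point for $\Pi\cup\{L\}$ tends to
$0$.

Parametrize each line by arc length from its nearest point to the origin. Fix a rational
parameter interval and a set of lines of finite $\nu$-measure. By the Slivnyak--Mecke
theorem and dominated convergence, the mean number of lines of $\Pi$ in this set for
which the interval contains no $u$-accessible point tends to $0$. A diagonal argument
and the Borel--Cantelli lemma now give a deterministic sequence $u_n\to\infty$ with the
following property. Almost surely, every rational interval on every line contains a
$u_n$-accessible point for all large $n$.
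\end{proof}

\begin{thm}\label{thm:halt}
Let $\gamma>1$. Almost surely every interior arc of every route consists of finitely
many segments of lines of $\Pi$.
\end{thm}

\begin{proof}
Every $\Pi$-geodesic contains a non-trivial segment of a line. To see this, note that
almost all of its length lies on $\Sil$, and let $L$ be the fastest line carrying a
positive part of that length. The slowness is at least $c(L)$ almost everywhere along
the geodesic. So the geodesic must be straight between its first and last visits to $L$.

Given an interior arc of a route, we can therefore find a segment of a line on the route
before the arc and another after it. By Lemma~\ref{lem:access} these contain
$u$-accessible points for a common $u$. By Lemma~\ref{lem:confine} the arc lies on
$\Pi^u$. A simple arc contained in finitely many lines has finitely many segments.
\end{proof}

\begin{cor}\label{cor:interior}
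Almost surely every interior arc of every route is the only $\Pi$-geodesic between its
ends.
\end{cor}

\begin{proof}
Consider $n$ lines and the bounded edges into which they cut one another. For
$\mu^n$-almost every choice of lines, no non-trivial combination of the edge lengths on
any one line, with coefficients in $\{-1,0,1\}$, vanishes. Two different unions of edges
then have different lengths on at least one line. Their times differ by
$\sum_it_i^b(\ell_i-\ell_i')$, where $\ell_i,\ell_i'$ are their lengths on the $i$th
line, and this is non-zero for almost every choice of ranks. By the Slivnyak--Mecke
theorem, almost surely any two different simple polygonal paths along $\Pi$ between the
same two junctions have different times.

Let $h$ be an interior arc of a route, and let $h'$ be a $\Pi$-geodesic with the same
ends. Enlarge $h$ at both ends to an interior arc $g$. Replacing $h$ by $h'$ in $g$ gives
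another $\Pi$-geodesic $g'$. By Theorem~\ref{thm:halt} there are junctions in the
interior of $g$, one before $h$ and one after it, and both $g$ and $g'$ are polygonal
between these junctions. These two paths have the same time, so $h'=h$.
\end{proof}

\section{The long-range network}\label{sec:long-range}

Let $\Net(z,r)$ be the intersection of $B(z,r/2)$ with the union of all routes having
both ends outside $B(z,4r)$, and put $\Lambda(z,r)=r^{-1}\len\Net(z,r)$. The law of
$\Lambda(z,r)$ does not depend on $z$ or $r$. As in \citet{Kahn16}, the bound below comes
from the fact that these routes must all use a few fast lines. We average over the
points of those lines, which avoids having to count segments.

\begin{thm}\label{thm:long-range}
For every $\gamma>1$, all moments of $\Lambda(z,r)$ are finite.
\end{thm}

\begin{proof}
Take $z=0$ and $r=1$. Let $\mathcal{G}$ be the family of those interior arcs of routes
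whose ends are junctions outside $B(0,4)$. By Theorem~\ref{thm:halt} and
Corollary~\ref{cor:interior}, this is a countable family of polygonal arcs which covers
$\Net(0,1)$. Put $M=13U_0^b$ and $u=(4M)^{1/b}$. Let $F$ be the intersection of $B(0,1)$
with the lines of $\Pi^u$.

Suppose that $g\in\mathcal{G}$ meets $B(0,1)$. By \eqref{eq:circuit}, it takes time at
most $M$ between its first and last visits to $\Gamma(0,1)$. Off $\Pi^u$ the slowness
exceeds $4M$, so
\begin{equation}\label{eq:slow-part}
\len\big((g\cap B(0,1))\setminus F\big)\quad\leq\quad1/4\,.
\end{equation}

Consider the triples $(p,q,p')\in F\times\Net(0,1)\times F$ such that $q$ lies between
$p$ and $p'$ on some member of $\mathcal{G}$. Fix $q$ and a member of $\mathcal{G}$
through it. On each side of $q$ this arc has length at least $1/2$ in $B(0,1)$, and
hence at least $1/4$ in $F$. So the pairs $(p,p')$ which complete the triple have
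product measure at least $1/16$. Now fix $(p,p')$ instead. By
Corollary~\ref{cor:interior}, all the points $q$ which complete the triple lie on a
single arc. By \eqref{eq:slow-part} they form a set of length at most $\len F+1/4$.
Fubini's theorem gives
\[
\len\Net(0,1)\quad\leq\quad16\,(\len F)^2\,(\len F+\tfrac14)\,.
\]

Finally $\len F\leq2K(u)$, where $K(n)$ counts the lines of $\Pi^n$ hitting $B(0,1)$.
For fixed $n$ this count is Poisson with mean $\pi n$, while $u=52^{1/b}U_0$ has an
exponential tail. So for every $m$,
\[
\Expect{K(u)^m}\quad\leq\quad\sum_{n\geq1}\Expect{K(n)^{2m}}^{1/2}\,
\Prob{u>n-1}^{1/2}\quad<\quad\infty\,.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:intensity}
The union, over all routes, of the parts lying at distance more than $1$ from both ends
has finite mean length per unit area.
\end{cor}

\begin{proof}
Its intersection with $B(z,1/10)$ is contained in $\Net(z,1/5)$.
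\end{proof}

\begin{cor}\label{cor:all-pairs}
Almost surely every pair of distinct points is joined by a route.
\end{cor}

\begin{proof}
Almost surely $\Net(z,r)$ has finite length for all rational $z$ and $r$. Given
$x\neq y$, take points $x_n\to x$ and $y_n\to y$ of $\Sil$, joined by $\Pi$-geodesics
$g_n$ (Corollary~\ref{cor:exist}). Put $r_k=2^{-k}|x-y|/3$, and consider the first
crossing by $g_n$ of the annulus $r_{k+1}\leq|w-x|\leq r_k$. For all large $n$ these
crossings lie in one finite union of sets $\Net(z,r)$, and each has length at least
$r_{k+1}$. So some point $m_k$ lies on infinitely many of them.

Argue in the same way from $y$, and pass to a diagonal subsequence. We obtain points
$m_k,m_k'$ which lie on $g_n$ for all large $n$, in the order
$\ldots,m_2,m_1,m_1',m_2',\ldots\,$. The part of $g_n$ before $m_k$ lies in $B(x,r_k)$,
and the part after $m_k'$ lies in $B(y,r_k)$. By Corollary~\ref{cor:interior} the arc of
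$g_n$ from $m_k$ to $m_k'$ does not depend on $n$. These arcs increase with $k$, and
together with $x$ and $y$ they form a continuous curve from $x$ to $y$. The part of this
curve from its last visit to $x$ until its next visit to $y$ is a route.
\end{proof}

\section{Routes between specified points}\label{sec:unique}

Two routes of infinite duration cannot be compared by their times. We prove uniqueness
instead by forcing all routes out of a specified point to pass through a common sequence
of segments. Constructions of this kind are due to \citet{A14}, and were adapted to
Poisson lines by \citet{K17} and \citet{BCK24}. The version below works for every $b$.

\begin{defn}
Fix a small $\eps>0$. There is a \emph{gate} at the origin at scale $1$ if:
\begin{enumerate}
\item[(i)] four lines of slowness less than $\eps$ bound a convex quadrilateral $Q$
whose vertices are within $\eps$ of $(\pm2,1)$ and $(\pm2,-2)$;
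\item[(ii)] a line $V$ with slowness in $(1,1+\eps)$ passes at distance less than $\eps$
from both $(0,0)$ and $(0,1)$;
\item[(iii)] all other lines hitting $B(0,3)$ have slowness greater than $2$, and the
four lines defining $\Gamma(0,\eps)$ have slowness less than $3$.
\end{enumerate}
The \emph{gate segment} is the part of $V$ between heights $1/3$ and $2/3$. Gates at a
point $x$ and scale $r$ are defined by translation and dilation.
\end{defn}

\begin{lem}\label{lem:gate}
There is an absolute constant $\eps>0$ with the following property. If there is a gate
at $x$ at scale $r$, then every $\Pi$-geodesic from $B(x,\eps r)$ to the complement of
$B(x,3r)$ traverses the gate segment before leaving $B(x,3r)$. The same holds for
fastest paths on $\Pi^u$, provided that $\Pi^u$ contains the nine lines named in the
definition.
\end{lem}

\begin{proof}
Take $x=0$ and $r=1$, so that $Q\subset B(0,3)$. Let $p$ and $q$ be the first visits of
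the geodesic to $\Gamma(0,\eps)$ and to $\partial Q$, and let $h$ be the arc between
them. One can travel from $p$ round the circuit to $V$, then up $V$ to $\partial Q$,
then round $\partial Q$ to $q$. Hence $\tau(h)\leq1+C\eps$, where $C$ is absolute.

In the interior of $Q$ the slowness exceeds $1$, and off $V$ it exceeds $2$. So if $h$
has total length $\ell$, of which $\ell'$ lies off $V$, then $\ell+\ell'\leq1+C\eps$.
For small $\eps$ this gives $|q|<3/2$, and so $q$ lies on the top side of $Q$. Since
$|p|\leq4\eps$, we have $\ell\geq1-5\eps$, and therefore $\ell'\leq C\eps$. It follows
that $h$ first meets $V$ at height at most $C\eps$, and last meets it at height at least
$1-C\eps$. Between these visits $h$ is straight, because $V$ is the fastest line meeting
the interior of $Q$. So $h$ contains the gate segment if $\eps$ is small. The competing
paths used here involve only the nine named lines, which gives the last assertion.
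\end{proof}

\begin{thm}\label{thm:unique}
For specified $x\neq y$ there is almost surely exactly one route $\Route(x,y)$. These
routes are compatible and satisfy Axiom 1.1.
\end{thm}

\begin{proof}
A gate has positive probability. By the ergodicity of dilation, almost surely there are
gates at $x$ at scales $r_1>r_2>\cdots$, and we may assume that $3r_1<|x-y|/2$ and
$3r_{k+1}<\eps r_k$. Choose gates at $y$ at scales $r_k'$ in the same way. Let $m_k$ and
$m_k'$ be the midpoints of the gate segments.

Any route from $x$ to $y$ has an interior arc running from $B(x,\eps r_k)$ to
$B(y,\eps r_k')$. By Lemma~\ref{lem:gate}, applied from each end, the route passes
through $m_k$ and $m_k'$. Its part before $m_k$ lies in $B(x,3r_k)$, and its part after
$m_k'$ lies in $B(y,3r_k')$. By Corollary~\ref{cor:interior}, its part between these
points is the unique $\Pi$-geodesic $g_k$ from $m_k$ to $m_k'$. So the route is
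$\{x,y\}\cup\bigcup_kg_k$. Existence was shown in Corollary~\ref{cor:all-pairs}.

If two routes meet at two interior points then they agree in between, by
Corollary~\ref{cor:interior}. A specified endpoint is not on $\Sil$, so it is not
interior to any route. Two routes with the same specified endpoint $x$ share the points
$m_k$ for all large $k$. So they agree from $x$ up to any other common interior point.
This proves compatibility. Axiom 1.1 holds because a similarity multiplies all times by
a constant, and so maps routes to routes.
\end{proof}

The routes can be recovered in two other ways.

\begin{cor}\label{cor:approx}
Fix $\gamma>1$ and $x\neq y$. Almost surely the following hold for every neighbourhood
$W$ of $\{x,y\}$.
\begin{enumerate}
\item[(a)] Let $x_u,y_u$ be points on $\Pi^u$ tending to $x,y$ as $u\to\infty$. For all
large $u$, every fastest path on $\Pi^u$ from $x_u$ to $y_u$ coincides with
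$\Route(x,y)$ outside $W$.
\item[(b)] Let $\gamma_n\to\gamma$ be a specified sequence, and use the same ranked lines
for every parameter. For all large $n$, the route from $x$ to $y$ with parameter
$\gamma_n$ coincides with $\Route(x,y)$ outside $W$.
\end{enumerate}
\end{cor}

\begin{proof}
Use the notation of the last proof, and fix $k$ with $B(x,3r_k)\cup B(y,3r_k')\subset W$.

(a) For large $u$, the set $\Pi^u$ contains the named lines of both gates and the
finitely many lines used by $g_k$. By Lemma~\ref{lem:gate} a fastest path passes through
$m_k$ and $m_k'$, and lies in $W$ before the first and after the second. Between them it
is no slower than $g_k$, and so it equals $g_k$.

(b) Put $b_n=1/(\gamma_n-1)$. The two gates depend on $b$ through finitely many strict
inequalities, so they remain gates for $b_n$ when $n$ is large. By
Lemma~\ref{lem:access}, the two gate segments contain points $z,z'$ which are
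$u$-accessible for all exponents at least $b/2$, with a common $u$. Choose a scale $r$
which is blocking for $b$, with $z,z'\in B(0,r)$. For an exponent $b'\leq2b$, the
comparison preceding Lemma~\ref{lem:block} still holds, with $52$ in place of $26$.

Hence for large $n$ the part of the $n$th route between $z$ and $z'$ lies in
$B(0,32r)$, and by Lemma~\ref{lem:confine} it lies on $\Pi^u$. Only finitely many simple
paths from $z$ to $z'$ have these properties. For the exponent $b$, the arc of
$\Route(x,y)$ is strictly the fastest of them, by Corollary~\ref{cor:interior}. It is
therefore also the fastest for $b_n$ when $n$ is large.
\end{proof}

\section{Route lengths and the SIRSN property}\label{sec:length}

It remains to control how far a route between nearby points can stray. Let $\rho$ be the
supremum of $|w|$ over all points $w$ of all $\Pi$-geodesics with both ends in $B(0,2)$.
Every route with both ends in $B(0,1)$ lies in $B(0,\rho)$.

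The key observation is that the outward and return halves of a long excursion cannot
both use the fastest available line. Moreover, every circuit which they cross limits the
time available for the rest of the excursion.

\begin{lem}\label{lem:two-lines}
If $\rho>2^{n+2}$ then, for every $k\in\{1,\ldots,n-3\}$,
\begin{equation}\label{eq:two-lines}
\sum_{j=k+3}^n2^{(j-k)(1-b)}\,\mathbb{I}[N_j\leq1]\quad\leq\quad26\,(U_k/\delta)^b\,.
\end{equation}
\end{lem}

\begin{proof}
Take a $\Pi$-geodesic with ends in $B(0,2)$ which contains a point $o$ with
$|o|>2^{n+2}$. Let $g$ be its part between its first and last visits to $\Gamma(0,2^k)$.
Then $g$ contains $o$, and $\tau(g)\leq13\cdot2^{k(1-b)}U_k^b$ by \eqref{eq:circuit}.
The point $o$ divides $g$ into two halves. For $k+3\leq j\leq n$, both halves cross the
annulus $A_j=\{2^{j-1}<|w|<2^j\}$.

Suppose that $N_j\leq1$, and let $L$ be the fastest line hitting $B(0,2^{j+5})$. Every
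other line hitting this disc has rank greater than $\delta2^{-j}$. Suppose that both
halves met $L$ in $B(0,2^j)$, at points $p$ and $p'$. The arc from $p$ through $o$ to
$p'$ has length at least $4\cdot2^j$ within $B(0,3\cdot2^j)$, where the slowness is at
least $c(L)$. It would be slower than the segment $[p,p']$ of $L$, which has length at
most $2\cdot2^j$. This is impossible.

So one half crosses $A_j$ without meeting $L$, and spends time at least
$2^{j-1}(\delta2^{-j})^b$ there. Summing over the disjoint annuli gives
\eqref{eq:two-lines}.
\end{proof}

When $b$ is at most slightly larger than $1$, the weights in \eqref{eq:two-lines} decay
slowly or not at all. The inequality then forces $N_j\geq2$ at most scales.

\begin{thm}\label{thm:reach}
For every $b>0$ there are $\xi>0$ and $C$ such that
\begin{equation}\label{eq:reach}
\Prob{\rho>R}\quad\leq\quad CR^{-\xi}\qquad\text{for all }R\geq1\,.
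\end{equation}
Moreover, for every $\xi\in(0,2)$ there is $b_0>1$ such that \eqref{eq:reach} holds with
this $\xi$ for all $b\leq b_0$.
\end{thm}

\begin{proof}
If $2^j$ is blocking and $j\geq1$ then $\rho\leq2^{j+5}$. So the first assertion follows
from Lemma~\ref{lem:block}.

For the second, choose constants in the following order. Take $\theta\in(1,2)$ close to
$2$, and then $\alpha,\delta\in(0,1)$ small, so that
\[
\exp(C_\theta\delta)\,\theta^{-2(1-2\alpha)}\quad\leq\quad2^{-\xi}\,.
\]
Take $H\geq1$ with $2\,\Prob{U_1>H}^{\alpha}\leq1/4$. Take an integer
$m\geq52H^2/(\alpha\delta^2)$, and put $b_0=1+1/(m+2)$. Let $b\leq b_0$ and $n\geq m+3$.

Call $k\in\{1,\ldots,n\}$ \emph{bad} if $U_k>H$. The $U_k$ are independent, so the
probability of more than $\alpha n$ bad indices is at most
$2^n\,\Prob{U_1>H}^{\alpha n}\leq4^{-n}$. Suppose from now on that there are at most
$\alpha n$ bad indices, and that $\rho>2^{n+2}$.

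For $1\leq k\leq n-3$, consider the window of indices $j\leq n$ with
$k+3\leq j\leq k+m+2$. In this window the weights in \eqref{eq:two-lines} are at least
$1/2$. Also $b\leq2$ and $H/\delta\geq1$. So if $k$ is not bad then its window contains
at most $52(H/\delta)^2\leq\alpha m$ indices with $N_j\leq1$. If $k$ is bad then the
window contains at most $m$ such indices. Each $j\in\{m+3,\ldots,n\}$ belongs to exactly
$m$ windows, and hence
\[
m\cdot\#\{j:m+3\leq j\leq n,\ N_j\leq1\}\quad\leq\quad
n\cdot\alpha m+\alpha n\cdot m\,.
\]
It follows that $N_1+\cdots+N_n\geq2(n-m-2-2\alpha n)$. By Lemma~\ref{lem:count} and
Markov's inequality, this event has probability at most
\[
\exp(C_\theta\delta n)\,\theta^{-2(1-2\alpha)n+2m+4}\quad\leq\quad
\theta^{2m+4}\,2^{-\xi n}\,.
\]
Thus $\Prob{\rho>2^{n+2}}\leq4^{-n}+\theta^{2m+4}2^{-\xi n}$, which gives
\eqref{eq:reach}.
\end{proof}

The bound on the long-range network converts this into a bound on length.

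\begin{lem}\label{lem:length}
If \eqref{eq:reach} holds then $\Expect{D^p}<\infty$ for all $p\in(0,\xi)$.
\end{lem}

\begin{proof}
For $k\in\mathbb{Z}$ let $\Lambda_k$ be the maximum of $\Lambda(z,2^k)$ over the points
$z$ of the grid $2^{k-1}\mathbb{Z}^2$ which lie in $B(0,1+11\cdot2^k)$. There are at
most $C(1+4^{-k})$ such points. By Theorem~\ref{thm:long-range},
\begin{equation}\label{eq:max}
\Expect{\Lambda_k^q}^{1/q}\quad\leq\quad C_q\,(1+4^{-k})^{1/q}
\qquad\text{for all }q\geq1\,.
\end{equation}

Consider a route with ends $x,y\in B(0,1)$, and an interior point $w$. Choose $k$ such
that the distance from $w$ to $\{x,y\}$ lies in $[5\cdot2^k,10\cdot2^k)$, and note that
$5\cdot2^k\leq\rho+1$. The nearest grid point $z$ satisfies $|z-w|<2^{k-1}$. So its
distance from $\{x,y\}$ lies strictly between $4\cdot2^k$ and $11\cdot2^k$, and
$w\in\Net(z,2^k)$. For given $x$, $y$ and $k$, the number of such grid points is bounded
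by an absolute constant. Therefore
\[
D\quad\leq\quad C\sum_{k\in\mathbb{Z}}2^k\Lambda_k\,\mathbb{I}[\rho+1\geq5\cdot2^k]\,.
\]
By \eqref{eq:max}, the sum over $k\leq0$ converges in $L^q$ for every $q>2$. For $k>0$
and $q>\max\{p,1\}$, H\"older's inequality bounds the $p$th moment of the $k$th term by
$C\,2^{k(p-\xi(1-p/q))}$. This decays geometrically if $q$ is large, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:routes} and~\ref{thm:SIRSN}]
Part (c) of Theorem~\ref{thm:routes} follows from Theorem~\ref{thm:reach} and
Lemma~\ref{lem:length}. By scaling, it implies that all routes have finite length. The
rest of (a) is Corollary~\ref{cor:all-pairs} together with Theorem~\ref{thm:halt}. Part
(b) is Theorem~\ref{thm:unique} together with Corollary~\ref{cor:intensity}.

Given $p\in(0,2)$, choose $\xi\in(p,2)$, take $b_0$ from Theorem~\ref{thm:reach}, and put
$\gamma_p=1+1/b_0<2$. If $\gamma>\gamma_p$ then $b<b_0$, so Lemma~\ref{lem:length} gives
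$\Expect{D^p}<\infty$. The case $p=1$ yields Axiom 1.2, and the other axioms hold by
Theorem~\ref{thm:routes}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every $\gamma>1$, speed-marked Poisson lines determine a similarity-invariant system
of routes. These are unique between specified points, never halt \emph{en route}, and
have a long-range network of finite intensity. They form a SIRSN on an interval of
parameters which contains $2$ in its interior. The travel time between specified points
becomes infinite at $\gamma=2$, but by Corollary~\ref{cor:approx}(b) the routes
themselves vary continuously there. In particular the ``SIRSN candidate'' of \citet{K19}
is a SIRSN, and the finite-line approximation discussed in that paper is exact away from
the endpoints for all $\gamma>1$.

We end with two questions.

Does Axiom 1.2 hold for every $\gamma>1$? By Lemma~\ref{lem:length} it would suffice to
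prove \eqref{eq:reach} with some $\xi>1$. Inequality \eqref{eq:two-lines} seems too weak
for this when $b$ is large, since its weights then decay quickly. A natural test case is
the limit $\gamma\downarrow1$. There one expects the traveller on the slower line to move
always to the nearest junction with a faster line, until the two ends of the route can
be joined more cheaply along a common line. This is a greedy relative of a Rayleigh
random flight. If two such flights merge too slowly, there would be a second threshold
strictly between $1$ and $2$.

Is there an analogue in higher dimensions? Our arguments use the facts that lines meet,
and that a curve leaving a planar circuit must cross it. Both fail for Poisson lines in
dimension $d\geq3$. The lines formed by intersecting Poisson planes in three-dimensional
space, suggested by \citet{K19}, do meet. However Lemma~\ref{lem:slide} has no evident
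counterpart for them, so the question of halting would need a new idea.

\end{document}
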